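\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Go}{\Gamma^{\circ}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
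\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Algebraic values of $p$-adic higher Green's functions]{Algebraic Values of $p$-adic Higher Green's Functions: Equal Fields and Gross--Kohnen--Zagier Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassan attached rigid meromorphic cocycles of even weight $k\geq4$ to inert real quadratic points, used them to define a $p$-adic higher Green's function, and conjectured that its principal values are logarithms of algebraic numbers. We prove this for two points of the same real quadratic field, of arbitrary conductors, whenever the divisor comes from a relation among the newforms of weight $k$ and level $p$.

We also prove algebraicity for divisors which mix different quadratic fields and come from relations among cusp forms of weight $(k+1)/2$. Both results rest on a construction of the cocycles by Poincar\'e series, valid at ramified points too, and on deformations of weight one forms with auxiliary tame ramification.
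\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\begin{tabular}{p{2.8cm}p{11cm}}
$k,\ n,\ m$ & an even weight $k\geq4$, and $n=2m=k-2$\\
$\Gamma,\ \Go$ & $\SL_2(\Z[1/p])$ and $\SL_2(\Z)$\\
$\mathcal H_p,\ \mathfrak H$ & the $p$-adic and the complex upper half-plane\\
$\mathcal O(k),\ \mathcal M(k)$ & rigid analytic and rigid meromorphic functions of weight $k$ on $\mathcal H_p$\\
$P_n$ & polynomials of degree at most $n$, with their invariant pairing $\langle\ ,\ \rangle$\\
$P_w$ & $\big((z-w)(z-\bar w)/(w-\bar w)\big)^m$, for an RM-point $w$\\
$[\tau]$ & the $\Gamma$-orbit of an RM-point $\tau$\\
$D_\tau,\ H_\tau$ & for inert $\tau$, the prime-to-$p$ part of its discriminant, and the narrow ring class field of that discriminant\\
$\log$ & the $p$-adic logarithm with $\log p=0$\\
$\q,\ a_r(f)$ & $e^{2\pi iz}$, and the coefficient of $\q^r$ in $f$
\end{tabular}

\medskip\noindent Embeddings of $\Qb$ in $\mathbb C$ and in $\Cp$ are fixed throughout.

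\section{Introduction}

\noindent\textbf{The Gross--Zagier Conjecture.}
Gross, Kohnen and Zagier \cite{GZ,GKZ} predicted that suitable combinations of CM-values of the archimedean higher Green's functions are logarithms of algebraic numbers. The combinations are those for which a Heegner cycle is expected to vanish, and there are two systematic sources of them. A linear relation among the coefficients of cusp forms of weight $k$ gives a combination of Hecke translates of one point. A relation in weight $(k+1)/2$ gives a combination of Heegner divisors of different discriminants. Viazovska \cite{Via} treated two points of the same field, Bruinier, Ehlen and Yang \cite{BEY} treated averages over Heegner divisors, and the general case is in \cite{BLY}.

\medskip\noindent\textbf{Real Multiplication.}
Darmon and Vonk \cite{DV1} proposed rigid meromorphic cocycles as the real quadratic replacement for modular functions. Following work of Negrini \cite{Neg}, Hassan \cite{Has} carried their theory to higher weight. His main theorem classifies the $\Gamma$-invariant modular symbols in $\mathcal M(k)$ with poles at inert points. From it he obtains a pairing $G_k(\mathcal D_1,\mathcal D_2)\in\Cp$ on inert RM-divisors with disjoint supports.

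He calls $\mathcal D$ principal when an obstruction class $\mathrm{Obs}_0(J_{k,\mathcal D})\in H^2(\Gamma,P_n)$ vanishes. His Conjecture 1.1 says that $G_k(\mathcal D,[\sigma])$ is then a linear combination of logarithms of numbers in the compositum of the relevant narrow ring class fields. The evidence is numerical, and most of it concerns points of a single field.

We begin with a different construction of the cocycles.

\begin{theorem}\label{thmA}
Taking divisors gives an exact sequence
\[0\longrightarrow \MS^\Gamma(\mathcal O(k))\longrightarrow \MS^\Gamma(\mathcal M(k))\longrightarrow\bigoplus_{[\tau]}\Cp\cdot\Div_{k,[\tau]}\longrightarrow0,\]
where $[\tau]$ runs over all orbits of RM-points, inert or ramified. On inert divisors with disjoint supports, $G_k(\mathcal D_1,\mathcal D_2)=-G_k(\mathcal D_2,\mathcal D_1)$.
\end{theorem}

The extension to ramified points is announced in \cite{Has} for Hassan's thesis, and we claim no priority for it. Antisymmetry in weight two is due to Sprehe \cite{Spr}. What we need from the construction is a limit formula for $G_k$.

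\medskip\noindent\textbf{Main Results.}
Let $\sigma$ be an inert RM-point and $K=\Q(\sigma)$. For a number field $H\supset K$ put
\[\mathcal L(H)=\left\{c\log u\ :\ \begin{array}{l}c\in\Q,\ u\in H^\times,\ |u|=1\text{ at every archimedean place},\\ u\text{ is a unit above every prime that splits in }K\end{array}\right\}.\]
This is a $\Q$-vector space. Let $\mathbf T_r$ be the Hecke operator on $\Gamma$-orbits given by the matrices of determinant $r$ over $\Z[1/p]$. In particular $\mathbf T_p[\tau]=[p\tau]$.

\begin{theorem}\label{thmB}
Let $p$ be any prime, and let $\tau,\sigma$ be inert RM-points generating the same field. There is a $p$-new form $f\in S_k(\Gamma_0(p),\Cp)$ such that
\[r^m\,G_k(\mathbf T_r[\tau],[\sigma])\in a_r(f)+\mathcal L(H_\tau H_\sigma)\]
for every $r\geq1$ for which $[\sigma]$ does not occur in $\mathbf T_r[\tau]$.

Consequently, if finitely many rational numbers $t_r$, indexed by such $r$, satisfy $\sum t_ra_r(g)=0$ for all newforms $g$ of weight $k$ and level $p$, then
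\[G_k\Big(\sum t_rr^m\mathbf T_r[\tau],[\sigma]\Big)=c\log u,\qquad c\in\Q,\quad u\in(H_\tau H_\sigma)^\times.\]
\end{theorem}

When there are no newforms, as for $p=3$ and $k=4$, this is the whole of Hassan's conjecture for points of one field. For instance, the value $G_4(9[\frac{1+\sqrt5}2]-2[\sqrt5],[2\sqrt5])$ computed numerically in \cite{Has} is a rational multiple of the logarithm of an element of $\Q(\sqrt5,i)$. The definition of $\mathcal L(H)$ also accounts for the absence of split primes predicted there.

Hecke operators never relate different fields. The next theorem does. Let $p$ be odd, and let $\Delta$ be a fundamental discriminant (possibly $1$) which is prime to $p$ and has sign $(-1)^{k/2}$. For $d>0$ with $(-1)^{k/2}d\equiv0,1\pmod 4$ and $\big(\frac{|\Delta|d}{p}\big)=-1$, put
\[\mathcal D_d=\sum_x\chi_\Delta(x)\Big([\tau_x]+\big(\tfrac\Delta p\big)[p\tau_x]\Big).\]
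Here $x$ runs over the $\Go$-classes of integral binary quadratic forms of discriminant $|\Delta|d$, $\tau_x$ is the first root of $x$, and $\chi_\Delta$ is the genus character of \cite{GKZ}.

\begin{theorem}\label{thmC}
For every inert RM-point $\sigma$ there is a form $f$ in Kohnen's space $S^+_{(k+1)/2}(\Gamma_0(4p),\Cp)$, with $U_{p^2}f=\big(\frac\Delta p\big)p^mf$, such that
\[d^{m/2}\,G_k(\mathcal D_d,[\sigma])\in a_d(f)+(|\Delta|D_\sigma)^{m/2}\,\mathcal L\big(H_\sigma(\sqrt\Delta)\big)\]
for all $d$ as above for which $[\sigma]$ is none of the orbits $[\tau_x]$, $[p\tau_x]$.

Consequently, if finitely many rational numbers $t_d$, indexed by such $d$, satisfy $\sum t_da_d(g)=0$ on this eigenspace of $U_{p^2}$, then $\sum t_d(|\Delta|dD_\sigma)^{m/2}G_k(\mathcal D_d,[\sigma])$ is a rational multiple of the logarithm of an element of $H_\sigma(\sqrt\Delta)$.
\end{theorem}

Thus finitely many linear conditions, independent of $\sigma$, give algebraicity across infinitely many quadratic fields.

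We do not prove Hassan's conjecture in full. Our hypotheses are relations among modular forms rather than the bare vanishing of $\mathrm{Obs}_0$, and points outside $K$ enter only through the divisors $\mathcal D_d$. We also do not prove his formula for the exponents of the non-split primes.

\medskip\noindent\textbf{Weight One Forms and Auxiliary Primes.}
Extracting algebraicity from first order deformations of weight one forms is the method of Darmon, Pozzi and Vonk \cite{DPV}, used for Shimura curves by Daas \cite{Daa}. In weight two, Darmon and Vonk have announced the algebraicity of the norms to $\Q_p$ of their invariants (see \cite[\S1]{Has}). Bordignon and Hassan \cite{BH} prove an averaged result in higher weight at CM-points. We write the generating series as a Rankin--Cohen bracket, as in \cite{Via,BEY}, and our Galois computation follows \cite{BD,DLR}.

The form one would like to use is $\sum_x\sgn(x)\log(x)\,\q^{Nx}$, summed over elements of $K$ modulo units. It does not exist, because the fundamental unit $\epsilon$ has $\log\epsilon\neq0$. A Hida family supplies only $\log Nx$, and hence only traces to $\Q_p$, and the numerical value in Hassan's example has trace zero. In the archimedean setting, Charollois and Li \cite{CL} meet the same difficulty.

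We replace $\log x$ by $\log x-\mu(x)$, where $\mu$ is a discrete logarithm at a prime $\ell\equiv1\pmod{p^N}$ with $\mu(\epsilon)=\log\epsilon$. These are Taylor--Wiles primes \cite{TW}, and we pass to the limit with an ultrafilter as in \cite{Sch}. The contribution of $\mu$ is modular apart from a term which already occurs in $G_k$. Comparing two choices of $\ell$ then removes $\ell$ from the level.

\section{Higher Weight Cocycles and the Green's Function}

Matrices act on the left, and the actions on $P_n$ and on functions are normalised so that scalars act trivially. We compute the homology of $\Go$ with chains on $\mathfrak H$. For a $\Q[\Go/\pm1]$-module $X$, intersection with the geodesics $(r,s)$ gives Poincar\'e duality $H_1(\Go,X)\cong\MS^{\Go}(X)$. An invariant pairing on $X\times X'$ gives an intersection pairing
\[\langle C\otimes a,C'\otimes a'\rangle=\sum_{\gamma\in\Go/\pm1}(\gamma C\cdot C')\,(\gamma a,a')\]
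on first homology.

We view divisors as functions on points. Recall from \cite{Has} that
\[\Div_{k,\mathcal D}\{r,s\}=\sum_w\mathcal D(w)\,[(w,\bar w)\cdot(r,s)]\ (w)\otimes P_w .\]
A function of weight $k$ has divisor $\sum(w)\otimes P$ if its principal parts are those of the functions $(d/dz)^{k-1}(P(z)\log(z-w))$.

\subsection{Poincar\'e series}
Let $A$ be a finite rational combination of $\Go$-orbits of RM-points. It has a class
\[y_A=\sum_{w\bmod\Go}A(w)\,\gamma_w\otimes(w)\otimes P_w\in H_1(\Go,\Div\otimes P_n),\]
where $\gamma_w$ is the fundamental automorph. Put $[A]=\sum_{g\in\Gamma/\Go}gA$, an RM-divisor. Let $T_r$ be the Hecke operator for $\Go$ given by all integer matrices of determinant $r$. Then
\begin{equation}\label{hecke}
[T_pA]=(p+1)\mathbf T_p[A],\qquad T_pT_{p^j}=T_{p^{j+1}}+pT_{p^{j-1}}\quad(j\geq1).
\end{equation}
The group $H_1(\Go,P_{2i})$ vanishes for $i=0$. For $i>0$ the eigenvalues of $T_p$ on it are $p^{-i}+p^{i+1}$ and, by Deligne's bound, numbers of absolute value at most $2\sqrt p$. So there is $\Psi\in\Q[X]$ with $\Psi((p+1)^2)=1$ such that $\Psi(T_p^2)$ kills these groups for $0\leq i\leq m$.

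Put $A^\natural=\Psi(T_p^2)A$. Then $[A^\natural]=[A]$, and $y_{A^\natural}$ has a lift $y^0_A\in H_1(\Go,\Div_0\otimes P_n)$. The lift is unique because $H_2(\Go,P_n)=0$. By duality, the polynomials multiplying the logarithms in the finite sum
\[F_A\{r,s\}(z)=\sum_wA^\natural(w)\,[(w,\bar w)\cdot(r,s)]\,P_w(z)\log(z-w)\]
add up to zero. Hence $F_A$ is a $\Go$-invariant modular symbol of weight $2-k$, modulo $P_n$. The next lemma may be compared with the weight two construction of \cite{DV2}.

\begin{lemma}\label{poincare}
The series $\sum_{g\in\Gamma/\Go}gF_A$ converges modulo $P_n$ on every affinoid. Its $(k-1)$-st derivative $J_A\in\MS^\Gamma(\mathcal M(k))$ has divisor $\Div_{k,[A]}$.
\end{lemma}
\begin{proof}
The support of $A^\natural$ lies in an affinoid, so its points $w$ and the polynomials $P_w$ are bounded. We may replace $\log(z-w)$ by $\log(1-w/z)$. Thus $F_A\{r,s\}\in P_n+O(1/z)$ for large $z$, uniformly in $r,s$.

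Each coset has a representative $\gamma\,\mathrm{diag}(p^j,p^{-j})$ with $\gamma\in\Go$ and $j\geq0$, and each $j$ occurs finitely often. The diagonal matrix sends $F(z)$ to $p^{2jm}F(p^{-2j}z)$. On a fixed $\Go$-stable affinoid, the terms with large $j$ are therefore analytic and lie in $P_n+O(p^{2j(m+1)})$. The divisor is read off term by term.
\end{proof}

\begin{proof}[Proof of the exact sequence in Theorem \ref{thmA}]
Every orbit $[\tau]$ is of the form $[A]$, so Lemma \ref{poincare} gives surjectivity. It remains to show that no other divisors occur. We use duality, as Gehrmann \cite{Geh} does for multiplicative cocycles.

Let $J\in\MS^\Gamma(\mathcal M(k))$ and $w\in\mathcal H_p$, and let $N_w$ be the space of principal parts at $w$. The orbit $\Go w$ lies in an affinoid. So the principal parts of $J$ along it define an element of
\[\MS^{\Go}\Big(\bigoplus_{w'\in\Go w}N_{w'}\Big)\cong H_1(\Go_w,N_w).\]
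This group vanishes unless $\Go_w$ is infinite, that is, unless $w$ is an RM-point. In that case $\gamma_w$ multiplies $t=(z-w)/(z-\bar w)$ by a number of infinite order. So $H_1=N_w^{\gamma_w}$ is the line spanned by $(dt/t)^{k/2}$, which is the line of $(w)\otimes P_w$.

Hence the divisor of $J$ is $\sum c_\tau\Div_{k,[\tau]}$. Every $\Gamma$-orbit has a point with $w\bar w<0$ in one fixed affinoid, where $J\{0,\infty\}$ has finitely many poles. So the sum is finite.
\end{proof}

\subsection{A limit formula}
We recall the definition $G_k(\mathcal D_1,\mathcal D_2)=J_{k,\mathcal D_1}[y^\sharp_{k,\mathcal D_2}]$ from \cite[\S4]{Has}. We ignore a nonzero rational factor depending only on $k$.
\begin{itemize}
\item A function of weight $k$ with $(k-1)$-fold Coleman primitive $F$ pairs with a degree zero divisor $\sum(w)\otimes P$ to give $\sum\langle\Tay_wF,P\rangle$. Here $\Tay_w$ is the Taylor polynomial of degree $n$ at $w$.
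\item $J_{k,\mathcal D}$ is the unique class with divisor $\Div_{k,\mathcal D}$ whose obstruction $\mathrm{Obs}_o\in H^2(\Gamma,P_n)$ vanishes. This obstruction depends only on the residues along the edges of the Bruhat--Tits tree.
\item $y^\sharp_{k,[B]}$ is the unique lift to $H_1(\Gamma,\Div_0\otimes P_n)$ of the image of $y_B$ whose reduction to the tree is orthogonal to $H^1(\Gamma,C^1_{har}(P_n))$.
\end{itemize}
Only eigensystems of newforms of level $p$ occur in $H^2(\Gamma,P_n)$ and in $H^1(\Gamma,C^1_{har}(P_n))$.

Let $\widetilde\Div$ be the $\Cp$-space generated by a symbol $\mathbf 1$ and by symbols $[v]$, for nonzero $v\in\Cp^2$ lying over RM-points, subject to $[av]=[v]+\log(a)\mathbf 1$. It is an extension of $\Div$ by $\Cp$. On elements with disjoint supports put
\[([v],[v'])=\log\det(v,v'),\qquad([v],\mathbf 1)=(\mathbf 1,[v])=1,\qquad(\mathbf 1,\mathbf 1)=0.\]
This pairing is symmetric and invariant under $\GL_2(\Z[1/p])$. Since $H_0(\Go,P_n)=0$, each $y_A$ has a lift $\tilde y_A\in H_1(\Go,\widetilde\Div\otimes P_n)$ with the same support.

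\begin{definition}
For a sequence $b=(b_j)$ in $\Cp$, write $\LIM b=\beta$ if there is a polynomial $R$ with $R(1)=1$ such that $R(\text{shift})\,b$ converges to $\beta$. This value is independent of $R$ and linear in $b$.

Call $A$ \emph{admissible} if it is a combination of divisors $T_{p^i}A_0$, where the points of $A_0$ have discriminant prime to $p$.
\end{definition}

By \eqref{hecke}, every inert RM-divisor is $[A]$ for an admissible $A$ supported on the same $\Gamma$-orbits.

\begin{proposition}\label{limit}
Let $A,B$ be admissible and supported on disjoint sets of $\Gamma$-orbits. For any lifts $\tilde y_A,\tilde y_B$,
\[G_k([A],[B])=\LIM_j\langle T_{p^{2j}}\tilde y_A,\tilde y_B\rangle.\]
\end{proposition}
\begin{proof}
Choose a prime-to-$p$ Hecke operator $S$ which kills $H_1(\Go,P_n)$ and is invertible on newforms. By admissibility, $F_{SA}$ and $y^0_{SB}$ are built from degree zero divisors, each lying over a single vertex of the tree. So $SJ_A=J_{SA}$ has no residues along edges, and $Sy_B^0$ reduces to zero on the tree. Hence $J_A=J_{k,[A]}$, and $y_B^0$ maps to $y^\sharp_{k,[B]}$.

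By Lemma \ref{poincare}, $G_k([A],[B])$ is thus the limit of the intersection numbers of $T_{p^{2j}}y_A^0$ with $y_B^0$. The pairing on degree zero divisors is the bilinear extension of $\langle\Tay_{w'}(P(z)\log(z-w)),P'\rangle$. On such divisors it equals the extension of
\[\langle P,P'\rangle\log(w'-w)+\Big\langle\Tay_{w'}\Big(P(z)\log\frac{(z-w)(w'-\bar w')}{(w'-w)(z-\bar w')}\Big),P'\Big\rangle .\]

The second term is invariant on divisors of any degree. Its contribution is therefore a sum over the crossings of the geodesics of $T_{p^{2j}}A^\natural$ and $B^\natural$, with $P=P_w$ and $P'=P_{w'}$. Move $(w',\bar w')$ to $(0,\infty)$. The term becomes a multiple of the coefficient of $z^m$ in $P_w(z)\log(1-z/w)$, which is a polynomial of degree at most $m$ in $t=w/(w-\bar w)$. The analogue of $\langle P_w,P_{w'}\rangle$ in $P_{2i}$ is a nonzero multiple of $\sum_a\binom ia^2t^a(t-1)^{i-a}$, which has degree exactly $i$. So the contribution is a combination of intersection numbers in the groups $H_1(\Go,P_{2i})$ with $i\leq m$. These vanish by the choice of $\Psi$.

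The first term contributes $\langle T_{p^{2j}}\Psi(T_p^2)\tilde y_A,\Psi(T_p^2)\tilde y_B\rangle$. Indeed $\Psi(T_p^2)\tilde y_A$ comes from the degree zero part of $\widetilde\Div$, and there it lifts $y^0_A$; likewise for $B$. Finally, $T_p$ is self-adjoint. By \eqref{hecke}, $T_p^2$ acts on the sequence through $X+2p+p^2X^{-1}$, where $X$ is the shift, and this takes the value $(p+1)^2$ at $X=1$.
\end{proof}

The intersection pairing is alternating, so $G_k$ is antisymmetric. This completes the proof of Theorem \ref{thmA}. Proposition \ref{limit} and \eqref{hecke} also give the following.

\begin{corollary}\label{limit2}
The operator $\mathbf T_p$ is self-adjoint for $G_k$. If $A,B$ have discriminants prime to $p$, and no matrix over $\Z[1/p]$ of determinant $r$ carries a point of $A$ to a point of $B$, then
\[G_k(\mathbf T_r[A],[B])=\LIM_j\langle T_{rp^{2j}}\tilde y_A,\tilde y_B\rangle.\]
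\end{corollary}

In Theorems \ref{thmB} and \ref{thmC}, applying $\mathbf T_p$ to $[\tau]$ or $[\sigma]$ therefore only replaces $f$ by $p^{-m}U_pf$, respectively by $\pm f$. \emph{From now on $\tau$ and $\sigma$ have discriminants prime to $p$.}

\section{Generating Series of Intersection Numbers}

\subsection{Two quadratic spaces}
We prove Theorem \ref{thmB} (Case I) and Theorem \ref{thmC} (Case II) together. In each case $\SL_2^s$ acts on a rational quadratic space $(V,Q)$ of signature $(2,s)$. A vector $x$ with $Q(x)>0$ defines an oriented submanifold $Z_x\subset\mathfrak H^s$ of codimension $s$. Put $v_w=(w,1)^t$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
 & Case I ($s=2$) & Case II ($s=1$)\\ \hline
$V,\ Q$ & $M_2(\Q)$, $\det$ & binary quadratic forms, $\mathrm{disc}/|\Delta|$\\
$Z_x$ & the graph of $x$ & the geodesic of $x$\\
$\varphi_0$ & the indicator of $M_2(\Z)$ & $\chi_\Delta$\\
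$x_1$ & $\det(xv_\tau,v_\sigma)$ & $x(v_\sigma)$\\
$x_2$ & $\det(xv_\tau,v_{\bar\sigma})\in W=K$ & the polar form $x(v_\sigma,v_{\bar\sigma})\in W=\Q$\\
$h,\ \kappa$ & $2m,\ k$ & $m,\ (k+1)/2$\\
$H$ & $H_\tau H_\sigma$ & $H_\sigma(\sqrt\Delta)$\\
$\U$ & $p^{-h}U_{p^2}$ & $\big(\frac\Delta p\big)p^{-h}U_{p^2}$
\end{tabular}
\end{center}

The coordinates $(x_1,x_2)$ give an orthogonal decomposition $V=K\oplus W$. We have $Q=\nu_1+\nu_2$, where $\nu_1=aN(x_1)$ for a rational $p$-adic unit $a$, and $\nu_2$ is $-aN(x_2)$ in Case I and $-ax_2^2$ in Case II. The lattice splits at $p$. So we can write $\varphi_0=\sum_i\phi_i\otimes\phi_i'$, with rational valued Schwartz functions which are the indicators of the integers outside an integer $M\geq5$ prime to $p$.

Take $M$ so divisible that $a$ is a unit outside $M$, that $D_\sigma$ and the conductor of $H/K$ divide $M$, and that the components of the $\phi_i,\phi_i'$ at $M$ are invariant under units congruent to $1$ modulo $M$. In Case II let $4\mid M$. Let $\mathsf S\subset\prod_{q\mid M}\SL_2(\Z_q)$ be the closure of $\SL_2(\Z)$ in Case I and of $\Gamma_0(4)$ in Case II. It fixes $\varphi_0$ in the Weil representation. In Case II we use the theta multiplier, and the invariance is that of Kohnen's kernel \cite{Koh85}; see also \cite[\S3]{AE}.

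The group $K^1$ of elements of norm one acts on $V$ through $x_1$, and hence on $\mathfrak H^s$. Using automorphs, choose a totally positive unit $\epsilon>1$ with $\epsilon\equiv1\pmod M$ whose action comes from $\Gamma(M)^s$. In Case I we also require that multiplication of $x_2$ by $\epsilon$ comes from an element $\gamma'\in\Gamma(M)^2$. In Case II put $\gamma'=1$.

Let $\mathcal P\cong P_n^{\otimes s}$ be the space of harmonic polynomials of degree $h$ on $V$. It contains the rational polynomial
\[P(x)=\det(x)^m\langle xP_\tau,P_\sigma\rangle\quad\text{(Case I)},\qquad P(x)=D_\sigma^{m/2}\langle x^m,P_\sigma\rangle\quad\text{(Case II)}.\]
This polynomial is invariant under $\mathrm{SO}(K)\times\mathrm{SO}(W)$, which determines it up to a scalar. Hence $P=x_2^e\,\mathrm{RC}(\nu_1,\nu_2)$, where $e\in\{0,1\}$ is the parity of $h$. Here $\mathrm{RC}$ is, up to a rational factor, the polynomial of degree $(h-e)/2$ defining the Rankin--Cohen bracket in weights $1$ and $s/2+e$. We write $[f,g]=\sum a_{\nu_1}(f)a_{\nu_2}(g)\mathrm{RC}(\nu_1,\nu_2)\q^{\nu_1+\nu_2}$.

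For an $\epsilon$-invariant function $\phi$ supported on a lattice in $K$, put
\[\theta(\phi)=\sum_{x\in K/\epsilon^\Z,\ aNx>0}\sgn(x)\phi(x)\q^{aNx}.\]
For Schwartz functions these are Hecke's cusp forms of weight one, and they transform by the Weil representation. Let $\vartheta_i$ be the series of the same kind for $\phi'_i$ and $-a$ in Case I, and $\sum\phi_i'(x_2)x_2^e\q^{\nu_2}$ in Case II. We arrange that the nonzero $\vartheta_i$ are linearly independent, and from now on omit the indices with $\vartheta_i=0$.

\subsection{The correction term}
Let $\beta=\sum C_j\otimes P_j$ be a compact $s$-chain on $\mathfrak H^s$ with coefficients in $\mathcal P$, whose faces avoid the countably many $Z_x$. For any function $\varphi$ supported on a lattice put
\[I(\beta,\varphi)=\sum_j\sum_{Q(x)>0}(Z_x\cdot C_j)\,P_j(x)\varphi(x)\,\q^{Q(x)}.\]
Each coefficient is a finite sum. We abbreviate $I(C\otimes P,\varphi)$ to $I(C,\varphi)$.

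\begin{theorem}[Funke--Millson \cite{FM}]\label{FM}
Let $\varphi$ be a Schwartz function fixed by a congruence group $\Gamma'$, and let $\beta$ be a cycle modulo $\Gamma'$. Then $I(\beta,\varphi)$ is a holomorphic cusp form of weight $\kappa$, and it transforms according to the action of the Weil representation on $\varphi$.
\end{theorem}

We apply this to $\varphi=\varphi_0\cdot u(x_1)$, where $u$ is a function on $\mathcal O_K/\ell$ for a prime $\ell\nmid Mp$. The resulting forms have level $\Gamma_1(\ell^2)$, intersected with $\Gamma_0(4)$ in Case II. We write $\equiv$ for equality modulo such cusp forms.

Choose $z\in\mathfrak H^s$ whose orbits under $\mathrm{SO}(K_{\mathbb R})^+$ and under $\mathrm{SO}(W_{\mathbb R})^+$ meet no $Z_x$ in Case I, and which lies on no $Z_x$ in Case II. Almost every $z$ will do. Let $b_z$ be the arc from $z$ to $\gamma'z$ along the second orbit in Case I, and the point $z$ in Case II. Let $b$ be the average of $b_z$ and its image under $-1\in K^1$.

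For $t\in K^1$, let $C_t$ be the chain swept out by $b$ under the interval from $1$ to $|t|$ in $\mathrm{SO}(K_{\mathbb R})^+$. Its boundary modulo $\gamma'$ is $tb-b$. It misses $Z_x$ when $x_1=0$, and in Case I also when $x_2=0$, because such a $Z_x$ is stable under one factor of the torus.

Put $C=C_\epsilon$. The translates of $C$ by $\epsilon$ and $\gamma'$ fill out two orbits of the torus. These are products of curves equidistant from the geodesics of $\tau$ and $\sigma$ (of $\sigma$ alone in Case II). Their intersection number with $Z_x$ is therefore that of two geodesics. With a suitable orientation it is $\sgn(x_1)\sgn(x_2)^{s-1}$ if $\nu_1>0$ and $\nu_2\geq0$, and zero otherwise. Hence, for every $\epsilon$-invariant function $u$ of $x_1$,
\begin{equation}\label{seesaw}
I(C,\varphi_0u)=\sum_i[\theta(\phi_iu),\vartheta_i].
\end{equation}

\begin{lemma}\label{bound}
Let $L$ be a multiple of $M$ prime to $p$, and let $\Gamma'$ be generated by $\Gamma(L)^s$ and $\gamma'$. Then $b\otimes P$ is the boundary modulo $\Gamma'$ of a rational chain $\beta$ whose coefficients are $p$-adically bounded independently of $L$.
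\end{lemma}
\begin{proof}
The group $\Gamma(L)$ is dense in $\SL_2(\Z_p)$ and $n>0$. So $H_0(\Gamma(L),P_n(\Z_{(p)}))$ is finite and independent of $L$. By the K\"unneth formula, a fixed power of $p$ kills $H_j(\Gamma(L)^s,P_n(\Z_{(p)})^{\otimes s})$ for $j<s$. By Hochschild--Serre the same holds for the torsion-free group $\Gamma'$. A small perturbation puts $\beta$ in general position.
\end{proof}

For $\Gamma'$ fixing $\varphi$, put $\mathcal R(\varphi)=I(\beta,\varphi)$. By Theorem \ref{FM}, up to $\equiv$ this is linear in $\varphi$. It may be computed with any congruence group which contains $\gamma'$ and fixes $\varphi$, and any bounding chain.

Write $\varphi^t(x)=\varphi(tx)$. We have $Z_{tx}\cdot tC'=\sgn(t)\,Z_x\cdot C'$ for all chains $C'$; the sign is constant by continuity, and can be read off from the intersection numbers above. If $\beta$ is a bounding chain for $\varphi^t$, then $t\beta-C_t\otimes P$ is one for $\varphi$. Therefore, when $\varphi$ and $\varphi^t$ are both of the form $\varphi_0u$,
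\begin{equation}\label{move}
I(C_t,\varphi)\equiv\sgn(t)\mathcal R(\varphi^t)-\mathcal R(\varphi).
\end{equation}

\begin{definition}
For $\epsilon$-invariant $\varphi$ put $\mathcal G(\varphi)=I(C,\varphi\log x_1)-\log(\epsilon)\,\mathcal R(\varphi)$. We fix a bounding chain for $\varphi_0$, with $L=M$, and write $\mathcal G=\mathcal G(\varphi_0)$.
\end{definition}

\begin{lemma}\label{sign}
In the situation of \eqref{move}, with $\varphi$ invariant under $\epsilon$, we have $\mathcal G(\varphi^t)\equiv\sgn(t)\,\mathcal G(\varphi)$.
\end{lemma}
\begin{proof}
We have $I(C,\varphi^t)\equiv0$ and $tC=C+\epsilon C_t-C_t$. Hence
\[\sgn(t)I(C,\varphi^t\log x_1)\equiv I(tC,\varphi\log x_1)=I(C,\varphi\log x_1)+\log(\epsilon)I(C_t,\varphi).\]
Now apply \eqref{move}.
\end{proof}

\subsection{Comparison with the Green's function}
Call a series \emph{negligible} if it is a sum of series $(\q\frac d{d\q})^jf$, where $f$ is a cusp form of weight $\kappa-2j\geq3/2$ and level prime to $p$. Such a series is killed by $R(\U)$ for some $R\in\Q[X]$ with $R(1)=1$. Indeed, by Deligne's bound and the Shimura correspondence (or directly, for unary theta series), the eigenvalues of $\U$ that occur are algebraic numbers of absolute value greater than $1$.

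Call $r$ \emph{proper} if it is an index allowed in the theorem being proved. In Case I put $\mathcal D_r=\mathbf T_r[\tau]$.

\begin{proposition}\label{compare}
There is a constant $c_*$, in $\Q^\times$ in Case I and in $(|\Delta|D_\sigma)^{m/2}\Q^\times$ in Case II, such that for all proper $r$
\[\LIM_j\,a_r(\U^j\mathcal G)=c_*\,r^{h/2}\,G_k(\mathcal D_r,[\sigma]).\]
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the $(\Go)^s$-module of functions on the lattice vectors with $Q(x)\in rp^{2\Z_{\geq0}}$. On these vectors $x_1\neq0$. The module $\mathcal F$ contains $\mathcal P$, and the coefficients of $I(\,\cdot\,,\varphi_0)$ at these indices are defined on $H_s((\Go)^s,\mathcal F)$.

Up to a negligible series, $\mathcal G$ is attached to the cycle $C\otimes P\log x_1+\log(\epsilon)\beta'$, where $\beta'=-\beta$. Its class in $H_s((\Go)^s,\mathcal F/\mathcal P)$ is the fundamental class of $\langle\epsilon,\gamma'\rangle$ tensored with $P\log x_1$. By Theorem \ref{FM}, any other lift of this class gives the same series up to a negligible one.

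In Case I, the map $a\otimes a'\mapsto\big(x\mapsto\det(x)^m(xa,a')\big)$ sends $\tilde y_\tau\times\tilde y_\sigma$ to a rational multiple of such a lift. Its coefficient at $r'$ is a fixed rational multiple of $r'^m\langle T_{r'}\tilde y_\tau,\tilde y_\sigma\rangle$. Corollary \ref{limit2} gives the result.

In Case II, factor each form as $x=\det(\cdot,v)\det(\cdot,v')$ and put
\[\tilde y_d=\sum_x\chi_\Delta(x)\,\gamma_{\tau_x}\otimes([v]+[v'])\otimes P_{\tau_x},\]
summed over the classes with $Q(x)=d$. Since $\chi_\Delta(-x)=(-1)^{m+1}\chi_\Delta(x)$, this lifts $2y_{A_d}$, where $A_d=\sum\chi_\Delta(x)\Go\tau_x$. Pairing with $([v]+[v'])\otimes x^m$ sends $\tilde y_\sigma$ to a multiple of a lift as above. So the coefficient at $d$ is a fixed rational multiple of $(|\Delta|dD_\sigma)^{m/2}\langle\tilde y_d,\tilde y_\sigma\rangle$.

A form with $Q=rp^{2j}$ is uniquely $p^{j-i}$ times a form which is not divisible by $p$. The latter is obtained from a form with $Q=r$ by a cyclic substitution of determinant $p^i$, unique up to $\Go$. Moreover $\chi_\Delta(px)=\big(\frac\Delta p\big)\chi_\Delta(x)$. Hence
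\[\tilde y_{rp^{2j}}=\Big(T_{p^j}+\big(\tfrac\Delta p\big)T_{p^{j-1}}\Big)\tilde y_r .\]
After multiplication by $\big(\frac\Delta p\big)^j$, Corollary \ref{limit2} gives the value $2G_k(\mathcal D_r,[\sigma])$ along both even and odd $j$.
\end{proof}

\section{Deformations of Weight One Forms}

Let $\Sigma$ be the set of finite order Hecke characters $\psi$ of $K$ which have mixed signature, are unramified outside $M$, and for which $\chi=\psi/\psi'$ factors through $\Gal(H/K)$. Here $\psi'$ is the conjugate character. Note that $\chi$ is totally odd. The set $\Sigma$ is stable under $\Gal(\Qb/\Q)$ and under twists by Dirichlet characters unramified outside $M$. Let $\theta_\psi=\sum\psi(\fa)\q^{N\fa}$ be the newform attached to $\psi$, and $M_\psi$ its level.

Put $\mathcal L=\mathcal L(H)$ and $\overline{\mathcal L}=\Qb\cdot\mathcal L$. By Brumer's theorem \cite{Bru}, $\overline{\mathcal L}=\Qb\otimes\mathcal L$. So $\Gal(\Qb/\Q)$ acts on $\overline{\mathcal L}$ through the coefficients, with invariants $\mathcal L$.

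\subsection{Auxiliary primes}
\begin{lemma}\label{primes}
There is a constant $c$ such that for every $N$ there are infinitely many split primes $\ell=\fl\bar\fl$ with the following properties.
\begin{enumerate}
\item $\ell\equiv1\pmod{p^N}$.
\item $\fl=(\varpi)$, with $\varpi\equiv1\pmod M$ and $N\varpi<0$.
\item $\epsilon$ is not a $p^c$-th power modulo $\fl$.
\end{enumerate}
\end{lemma}
\begin{proof}
The narrow ray class field $K_M$ is unramified at $p$, and $K(\mu_{p^\infty})/K$ is totally ramified at $p$. So (1) and (2) are compatible conditions on Frobenius. For large $c$, no $p^c$-th root of $\epsilon$ lies in an abelian extension of $K$. Apply Chebotarev's theorem to $K_M(\mu_{p^N},\epsilon^{1/p^c})$ with $N\geq c$.
\end{proof}

Choose such primes $\ell_1<\ell_2<\cdots$. By (2), $\psi(\fl_N)=-\psi(\bar\fl_N)$ for $\psi\in\Sigma$. By (1) and (3), rescaling a discrete logarithm gives uniformly bounded functions $\mu_N:(\mathcal O_K/\fl_N)^\times\to K_p$ which are homomorphisms up to $O(p^N)$ and satisfy $\mu_N(\epsilon)=\log\epsilon$.

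Fix a non-principal ultrafilter on the indices $N$. \emph{We work with bounded sequences, modulo those which tend to zero along the ultrafilter}, and we drop the index $N$. Series are measured by the supremum of their coefficients. A bounded sequence in a finite extension of $\Q_p$ is identified with its limit. An identity which holds for all sequences of arguments holds uniformly in the argument, since otherwise one could choose a sequence of counterexamples.

In this sense $\lambda=\log-\mu$ is a homomorphism on the elements of $K^\times$ prime to $\fl$. It kills the units, so it extends uniquely to a homomorphism on ideals prime to $\fl$.

Let $\varphi^\fl$ and $\phi_i^\fl$ be the restrictions of $\varphi_0$ and $\phi_i$ to $x_1\notin\fl$. Everything has a version with $\bar\fl$ in place of $\fl$, with its own $\mu$ and $\lambda$. We write $\sum_{\fl}$ for the sum of the two versions.

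\begin{proposition}\label{tame}
We have $\frac12\sum_\fl\sum_i[\theta(\phi_i^\fl\lambda),\vartheta_i]=\mathcal G+f^*$, where $f^*$ is a bounded sequence of $\mathsf S$-invariant cusp forms of weight $\kappa$ and level $\Gamma(M)\cap\Gamma_1(\ell^2)$.
\end{proposition}
\begin{proof}
The function $\varphi=\varphi^\fl\mu$ satisfies $\varphi^\epsilon-\varphi=\log(\epsilon)\varphi^\fl+O(p^N)$. By \eqref{move} and the uniform bound of Lemma \ref{bound}, $I(C,\varphi^\fl\mu)\equiv\log(\epsilon)\mathcal R(\varphi^\fl)+O(p^N)$. With \eqref{seesaw} this gives
\[\sum_i[\theta(\phi_i^\fl\lambda),\vartheta_i]=I(C,\varphi^\fl\lambda)\equiv\mathcal G(\varphi^\fl).\]
The element $t=\varpi/\bar\varpi$ is negative, and $(\varphi_0-\varphi^\fl)^t=\varphi_0-\varphi^{\bar\fl}$. So Lemma \ref{sign} gives $\mathcal G(\varphi^\fl)+\mathcal G(\varphi^{\bar\fl})\equiv2\mathcal G$. The sequence $f^*$ is bounded because all the other terms are.
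\end{proof}

\subsection{Overconvergence}
We use Katz's theory \cite{Kat73,Kat75}. Let $E$ be the level one Eisenstein series of weight $k_0$, where $k_0=p-1$ for $p\geq5$ and $k_0=4$ otherwise. Then $E\equiv1\pmod p$. Put $\Lambda=k_0^{-1}\log E$. This is a $p$-adic modular function with $\langle z\rangle\Lambda=\Lambda+\log z$ for $z\in\Z_p^\times$. The functions $\Lambda-V_p^j\Lambda$ are overconvergent of weight zero, and
\begin{equation}\label{commute}
U_p^j(f\Lambda)=\Lambda\,U_p^jf+U_p^j\big(f\cdot(\Lambda-V_p^j\Lambda)\big).
\end{equation}

Let $\|\cdot\|_v$ be the supremum norm on the locus where the Hasse invariant has valuation at most $v$. Call a sequence of forms \emph{uniformly overconvergent} if it is bounded for some $\|\cdot\|_v$ with $v>0$. In half-integral weight, forms are sections of $\omega^{\kappa-1/2}$ twisted by the divisor of Jacobi's theta function, which is supported at the cusps; compare \cite{Ram}. Let $e^{\rm ord}$ be Hida's projector, and let $M'$ denote a power of $M$.

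\begin{lemma}\label{oc}
Consider sequences of forms of tame level $\Gamma(M')\cap\Gamma_1(\ell^2)$.
\begin{enumerate}
\item A bounded sequence $g$ of ordinary forms of weight one is uniformly overconvergent. If $U_pg=\alpha g$ for a root of unity $\alpha$, then so is $e^{\rm ord}(g\Lambda)-g\Lambda$.
\item Suppose that a uniformly overconvergent sequence of cusp forms of weight $\kappa$ equals a constant sequence $F$ of $\q$-series. Then $F$ is an overconvergent cusp form of level $\Gamma(M')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a small $v$. The theory of the canonical subgroup gives $\|U_pf\|_v\leq c\|f\|_{v/p}$, with $c\geq1$ independent of the tame level \cite[\S3.11]{Kat73}. Logarithmic convexity of the norms on the supersingular annuli then gives
\[\|U_pf\|_v\leq c\,\|f\|_v^{1/p}\|f\|_0^{1-1/p}.\]
So if $\|f\|_0\leq1$, the norms $\|U_p^jf\|_v$ are at most $\max(c^2,\|f\|_v)$, and their upper limit is at most $c^2$. Overconvergent forms are dense, and $U_p$ increases their radius. Hence an integral ordinary form is a $\|\cdot\|_0$-limit of forms with $\|\cdot\|_v\leq2c^2$. By convexity these also converge for $\|\cdot\|_{v/2}$. The second assertion follows in the same way from
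\[\alpha^{-j}U_p^j(g\Lambda)-g\Lambda=\sum_{i=1}^j\alpha^{-i}U_p^i\big(g\cdot(\Lambda-V_p\Lambda)\big).\]

(2) Scale so that $\|F_N\|_v\leq1$. Modulo $p^j$, the poles of $F_N$ at the supersingular points have order $O(j)$. So there is an integer $c$, independent of $N$ and $j$, such that $E^{cj}F_N\bmod p^j$ is a cusp form on the whole modular curve.

Given $j$, choose $N\neq N'$ with $F_N\equiv F_{N'}\equiv F\pmod{p^j}$. By the $\q$-expansion principle, the two forms agree on the curve of full level $M'\ell_N^2\ell_{N'}^2$. The common form is invariant under both $\SL_2(\Z/\ell_N^2)$ and $\SL_2(\Z/\ell_{N'}^2)$, so it descends to level $M'$. It lifts to a cusp form $f_j$ in characteristic zero, as the weight is large. Thus $F\equiv f_j/E^{cj}\pmod{p^j}$ for all $j$, which means that $F$ is overconvergent.
\end{proof}

\subsection{Generalised eigenforms}
Consider sequences of cuspidal $p$-adic modular functions of full level $M'$ and level $\Gamma_1(\ell)$, defined on all components of the modular curve. Let $\mathcal V$ be the union of these spaces over $M'$, with scalars extended to $\Qb_p$. It is a smooth representation of $\mathsf G=\prod_{q\mid M}\GL_2(\Q_q)$. This action commutes with the operators $T_q$ for fixed $q\nmid Mp$, with $U_p$ and $U_\ell$, and with the diamond operators. Generalised eigenspaces refer to these operators.

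For a sequence $z=(z_p,z_\ell)$ in $\Z_p^\times\times(\Z/\ell)^\times$ put $\lambda(z)=\log z_p-\mu(z_\ell)$. Let $\mathcal V_1$ be the space of ordinary $F\in\mathcal V$ with $\langle z\rangle F=z_pF$ for all $z$. By \'etale descent on the affine ordinary locus, its elements are represented by forms of weight one and level $\Gamma_0(\ell)$ at $\ell$. Let $\mathcal V_2$ be the space of ordinary $F$ for which there is $\dd F\in\mathcal V_1$ with
\[\langle z\rangle F=z_p\big(F+\lambda(z)\,\dd F\big)\quad\text{for all }z.\]

For $\psi\in\Sigma$ put $\theta_\psi^\fl=(1-\psi(\fl)V_\ell)\theta_\psi$, the sum over ideals prime to $\fl$. Let $\pi_\psi\subset\mathcal V_1$ be the irreducible $\Qb[\mathsf G]$-module that it generates. For $\alpha^2=\psi(p\mathcal O_K)$, the form $g_\alpha=(1+\alpha V_p)\theta^\fl_\psi$ has eigenvalues $U_p=\alpha$ and $U_\ell=\psi(\bar\fl)$.

\begin{lemma}\label{etale}
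The generalised eigenspaces of $g_\alpha$ and $g_{-\alpha}$ in $\mathcal V_1$ have sum $\Qb_p\otimes(\pi_\psi\oplus U_p\pi_\psi)$. At each fixed level at $M$, some Hecke operator projects $\mathcal V_1$ onto the generalised eigenspace of $g_\alpha$.
\end{lemma}
\begin{proof}
After translating and twisting, we may work at level $\Gamma_1(M')$ with the nebentypus $\omega$ of $\theta_\psi$. Let $S$ be the finite-dimensional space of ordinary weight one forms of this level.

The form $\theta_\psi$ is regular at $p$, and $K$ is the only real quadratic field from which it is induced. Since $p$ is inert, Bella\"iche and Dimitrov \cite[Theorems 1.1 and 2.2]{BD} show that a Hida family of tame level $M_\psi$ passes through each $p$-stabilisation. They also show that the Galois representation has no ordinary first order deformation with constant determinant, no condition being imposed away from $p$. So in tame level $M'$ as well, the eigencurve is \'etale over weight space at this point. The generalised eigenspace in $S$ therefore has the dimension of the space of oldforms of that one family. This is the number of divisors of $M'/M_\psi$, so the eigenspace consists of classical oldforms.

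In weight $k'$, the operator $U_\ell^2-\omega(\ell)\ell^{k'-2}$ maps forms of level $\Gamma_0(\ell)$ to $\ell$-old forms. This follows from the formulas for the two trace maps, so it holds for $p$-adic forms too. As $\ell\to1$, the operator $U_\ell^2-\omega(\ell)$ maps our space into $S+V_\ell S$. Its eigenvalue on $g_\alpha$ is $-2\omega(\ell)\neq0$, because $\psi(\bar\fl)^2=-\psi(\fl\bar\fl)$. Finally, $U_\ell$ separates the two $\ell$-stabilisations. Both assertions follow.
\end{proof}

\begin{proposition}\label{deform}
For $\psi\in\Sigma$ there is $F_\psi\in\mathcal V_2$, in the sum of the generalised eigenspaces of $g_{\pm\alpha}$, with $\dd F_\psi=\theta_\psi^\fl$ and
\[F_\psi=\sum_{\fl\nmid\fa}\psi(\fa)\lambda(\fa)\q^{N\fa}+(1-\psi(\fl)V_\ell)\,\xi_\psi .\]
The series $\xi_\psi\in\overline{\mathcal L}[[\q]]$ is independent of $N$ and of the choice between $\fl$ and $\bar\fl$, and $\psi\mapsto\xi_\psi$ is Galois equivariant. For some $c_\chi\in\overline{\mathcal L}$,
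\begin{align*}
a_{p^2r}(\xi_\psi)&=\psi(p\mathcal O_K)\,a_r(\xi_\psi)&&\text{if $\ord_pr$ is odd},\\
a_r(\xi_\psi)&=\tfrac12\ord_p(r)\,c_\chi\,a_r(\theta_\psi)&&\text{if $\ord_pr$ is even}.
\end{align*}
\end{proposition}
\begin{proof}
\emph{Step 1: a lift of $g=g_\alpha$.} We work at level $\Gamma_1(M_\psi)$. The covering of ordinary loci from $\Gamma_1(\ell)$ to $\Gamma_0(\ell)$ is an \'etale Galois covering of affine schemes. So the additive cocycle $\mu$ is a coboundary: there is a bounded sequence $\eta$ of weight zero forms with $\langle z_\ell\rangle\eta=\eta-\mu(z_\ell)$.

Apply the projector of Lemma \ref{etale} to $e^{\rm ord}(g(\Lambda+\eta))$. This gives a generalised eigenvector $g'\in\mathcal V_2$ with $\dd g'=g$, which we normalise by $a_1(g')=0$. At this level the generalised eigenspace in $\mathcal V_1$ is the line through $g$. So $g+\varepsilon g'$, where $\varepsilon^2=0$, is a normalised eigenform for every bounded sequence of Hecke operators.

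\emph{Step 2: the Galois representation.} The ordinary Hecke algebras carry Galois pseudocharacters \cite{Wil}. Composing with our eigenvalues gives a pseudocharacter of $\prod_NG_\Q$ which lifts the trace of $\rho=\mathrm{Ind}\,\psi$. By \cite{Rou} it is the trace of a representation $\tilde\rho=(1+\varepsilon\mathbf c)\rho$, where $\mathbf c=(c_{ij})$ is a cocycle unramified outside $Mp\ell$.

The entries of $\tilde\rho$ are fixed linear combinations of translates of the trace, so they are limits of uniformly bounded continuous functions. A homomorphism of this kind is, modulo any power of $p$, a continuous homomorphism for almost all $N$. Class field theory therefore applies to it. It is unramified at the primes dividing $M$, because the local units there have finite maximal pro-$p$ quotient.

Choose the basis so that $\rho|_{G_K}=\mathrm{diag}(\psi,\psi')$ and $\rho(\Fr_p)=\alpha\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The diagonal part of $\mathbf c$ is the cocycle of $\mathrm{Ind}\,\tilde\psi$, where $\tilde\psi=\psi(1+\varepsilon c_{11})$ on $G_K$.

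\emph{Step 3: local conditions.} Let $q$ be $p$, or $\ell$, or a prime dividing $M_\psi$ with $a_q(g)\neq0$. In the last case $M_\psi$ and the conductor of $\omega$ have the same $q$-part. Let $\delta$ be the unramified character of the Weil group at $q$ with $\delta(\Fr_q)=U_q$, and put $\delta'=\det/\delta$.

Local-global compatibility \cite{Car,Wil} gives $\tr=\delta+\delta'$ on this Weil group. At $p$ it also gives $\tr\big(y(\gamma_1-\delta'(\gamma_1))(\gamma_2-\delta(\gamma_2))\big)=0$ for local $\gamma_1,\gamma_2$ and all $y$. These identities hold on classical ordinary forms with nebentypus $\omega$ at $M_\psi$, and hence for $\tilde\rho$.

The characters $\delta$ and $\delta'$ are distinct modulo $\varepsilon$. So if $e_q$ is the projector onto the $\delta$-line of $\rho$, then
\begin{equation}\label{local}
\delta(\gamma)=\tr(e_q\,\tilde\rho(\gamma)).
\end{equation}
At $\ell$, this says that $\tilde\psi$ is unramified at $\bar\fl$ and that $U_\ell=\tilde\psi(\bar\fl)$. At $p$, the second identity makes $\delta$ a quotient of $\tilde\rho$, given modulo $\varepsilon$ by the row vector $(1,1)$. Since $\rho$ is scalar on $G_{K_p}$, we get there
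\begin{equation}\label{atp}
\delta=\psi\cdot\big(1+\varepsilon(c_{11}+c_{21})\big).
\end{equation}
In particular $c_{21}=-c_{11}$ on inertia at $p$.

\emph{Step 4: the cocycle.} On principal ideals prime to $Mp\ell$ we have $c_{11}((x))=\lambda_p(x)+\lambda_\fl(x)$, for characters $\lambda_p,\lambda_\fl$ of the local units. The determinant of $\tilde\rho$ is given by the diamond operators. Hence $\lambda_\fl=-\mu$, and $\lambda_p=\log$ on $\Z_p^\times$. Taking $x=\epsilon$ gives $\lambda_p(\epsilon)=\log\epsilon$. Since $\Z_p^\times$ and $\epsilon$ topologically generate an open subgroup of the local units, $\lambda_p=\log$. Thus $c_{11}=\lambda$.

Let $H_\chi$ be the field cut out by $\chi$. The restriction of $c_{21}$ to $G_{H_\chi}$ is a homomorphism, on which conjugation by $G_K$ acts through $\chi^{-1}$. It is unramified above $\ell$, since $\chi(\fl)=-1$ while Frobenius acts on tame inertia by $\ell\to1$. The prime $p$ splits completely in $H_\chi/K$. So \eqref{atp} and reciprocity give, for any prime $\mathfrak Q$ of $H_\chi$ with $\mathfrak Q^j=(u)$,
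\begin{equation}\label{gross}
c_{21}(\Fr_{\mathfrak Q})=-\frac1j\sum_{\varsigma\in\Gal(H_\chi/K)}\chi(\varsigma)\log(\varsigma u).
\end{equation}
Above $p$, the element $\Fr_{\mathfrak Q}$ is the local Artin symbol of $p$. As $\chi$ is totally odd, replacing $u$ by its quotient by its complex conjugate only doubles the sum. So \eqref{gross} lies in $\overline{\mathcal L}$ if $\mathfrak Q$ lies over a prime which is not split in $K$. Let $c_\chi$ be its value at the chosen prime above $p$.

\emph{Step 5: the eigenvalues.} We compare the eigenvalues of $g+\varepsilon g'$ with the coefficients of $\sum_{\fl\nmid\fa}\tilde\psi(\fa)\q^{N\fa}$.
\begin{itemize}
\item If $q\mid M_\psi$ and $a_q(g)=0$, we subtract a multiple of $g(qz)$ from $g'$. This makes the Euler factor at $q$ equal to $1$.
\item At the other split primes, including $\ell$, the matrices $\rho(\Fr_q)$ and $e_q$ are diagonal. So the Euler factors agree.
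\item If $q\nmid M_\psi p$ is inert, Cayley--Hamilton shows that the eigenvalue is $\varepsilon b_q$, where $b_q\,\rho(\Fr_q)_{21}=\psi(\Fr_q^2)\,c_{21}(\Fr_q^2)$.
\item If $q=\mathfrak q^2$ ramifies and $a_q(g)\neq0$, then $e_q=\frac12(1+\rho(\gamma))$ for an inertia element $\gamma\notin G_K$. By \eqref{local} the eigenvalue is $\tilde\psi(\mathfrak q)+\varepsilon b_q$, where $b_q\,\rho(\gamma)_{21}=\psi(\mathfrak q)\,c_{21}(\Fr_{\mathfrak q})$.
\item By \eqref{atp}, the eigenvalue of $U_p$ is $\alpha\big(1+\frac\varepsilon2(\lambda(p)+c_\chi)\big)$.
\end{itemize}
For $\gamma\notin G_K$ we have $\rho(\gamma)_{21}=\alpha\psi(\Fr_p^{-1}\gamma)$. So by \eqref{gross}, the number $\alpha b_q$ lies in $\overline{\mathcal L}$, is independent of the sign of $\alpha$ and of $\fl$, and is Galois equivariant in $\psi$.

Let $F_\psi$ be the average of the forms $g'$ for $\alpha$ and $-\alpha$, and expand the Euler products. At indices of even $p$-adic valuation the terms $b_q$ cancel. At indices of odd valuation only these terms survive. This gives the stated expansion.
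\end{proof}

\subsection{Expansions at the other cusps}
Proposition \ref{deform} describes $F_\psi$ at the cusp $\infty$. To remove $M$ from the level we need the other cusps.

\begin{lemma}\label{borel}
Let $\pi$ be a supercuspidal or irreducible principal series representation of $\GL_2(\Q_q)$, and let $X,Y$ be vector spaces. If a section of a smooth extension of $\pi\otimes Y$ by $\pi\otimes X$ is equivariant for the Borel subgroup, then it is equivariant for $\GL_2(\Q_q)$.
\end{lemma}
\begin{proof}
The section shows that the centre acts by a character. In the supercuspidal case the extension then splits, by projectivity. In the principal series case, compose the Borel-equivariant retraction with evaluation at $1$ and apply Frobenius reciprocity. This gives an equivariant retraction.

The given section differs from an equivariant one by a Borel-equivariant map $\pi\otimes Y\to\pi\otimes X$. By the Kirillov model, such a map is determined by the map $Y\to X$ that it induces on twisted Jacquet modules. So it is the identity of $\pi$ tensored with that map.
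\end{proof}

We now restrict forms to the identity component. Let $\mathcal T$ be the $\Qb$-span of the linearly independent forms $\theta_\psi^\fl(dz)$, for $\psi\in\Sigma$ and positive $d\in\Z[1/M]^\times$. Put
\[\mathcal Y=\sum_{\psi,d}\Qb\,F_\psi(dz)+\Qb_p\mathcal T+\overline{\mathcal L}\,U_p\mathcal T .\]
The kernel of $\dd$ on $\mathcal Y$ is $\Qb_p\mathcal T\oplus\overline{\mathcal L}\,U_p\mathcal T$.

Write $F^{\rm odd}$ for the part of $F$ with exponents of odd $p$-adic valuation. The class of $F$ in $\mathcal Y/\Qb_p\mathcal T$ is determined by the pair $(\dd F,F^{\rm odd})$. An element $\iota\in\Gal(\Qb/\Q)$ acts on these classes through the coefficients of the pair. Recall that classical forms satisfy $(f|\gamma)^\iota=f^\iota|\gamma_\iota$, where $\gamma\mapsto\gamma_\iota$ is the automorphism of $\mathsf S$ given by conjugation by a diagonal matrix depending on the cyclotomic character.

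\begin{proposition}\label{cusps}
The space $\mathcal Y$ is stable under $\mathsf S$, and $(F|\gamma)^\iota=F^\iota|\gamma_\iota$ in $\mathcal Y/\Qb_p\mathcal T$.
\end{proposition}
\begin{proof}
Fix $\psi$ and put $\pi=\pi_\psi$. The local factors of $\pi$ are as in Lemma \ref{borel}, since $\rho$ has finite image. Consider the $F\in\mathcal V_2$ which lie in the sum of the generalised eigenspaces of $g_{\pm\alpha}$ and have $\dd F\in\pi$. Let $\Pi$ be the space of these, modulo $\Qb_p\pi$. By Lemma \ref{etale} and Proposition \ref{deform}, there is an exact sequence of smooth $\Qb[\mathsf G]$-modules
\[0\longrightarrow\Qb_p\otimes U_p\pi\longrightarrow\Pi\longrightarrow\pi\longrightarrow0 .\]

Let $\Pi^{\mathcal L}_\psi\subset\Pi$ be the subspace where $F^{\rm odd}$ has coefficients in $\overline{\mathcal L}$ at the cusp $\infty$ of every component. It is stable under the Borel subgroup. Indeed, that group acts by permuting components, multiplying coefficients by algebraic numbers, rescaling exponents by $p$-adic units, and applying diamond operators. The diamond operators that occur are algebraic scalars on $\Pi$.

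By newform theory, $\pi$ is spanned by diagonal translates of twists of the forms $\theta^\fl_{\psi_1}$, where $\psi_1$ runs over the Dirichlet twists of $\psi$. The same translates of twists of $F_{\psi_1}$ lie in $\Pi^{\mathcal L}_\psi$. So $\Pi^{\mathcal L}_\psi$ surjects onto $\pi$, with kernel $\overline{\mathcal L}\otimes U_p\pi$. It thus defines a Borel-equivariant section of an extension of $\pi$ by $(\Qb_p/\overline{\mathcal L})\otimes U_p\pi$. Applying Lemma \ref{borel} at each $q\mid M$ shows that $\Pi^{\mathcal L}_\psi$ is stable under $\mathsf G$.

The $\Q$-structure of the modular curve gives a semilinear $\mathsf G$-isomorphism $\pi_\psi\to\pi_{\psi^\iota}$, which applies $\iota$ to coefficients and permutes components. By the equivariance of $\xi_\psi$, the same rule on pairs $(\dd F,F^{\rm odd})$ gives an isomorphism $\Pi^{\mathcal L}_\psi\to\Pi^{\mathcal L}_{\psi^\iota}$. It is Borel-equivariant, and it is $\mathsf G$-equivariant on the submodule and on the quotient. It is therefore a Borel-equivariant splitting of the Baer difference of the two extensions. By Lemma \ref{borel} it is $\mathsf G$-equivariant.

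Restricting to the identity component and summing over $\psi$ gives both assertions.
\end{proof}

\section{Algebraicity of the Green's Function}

\subsection{Lifting the theta series}
\begin{lemma}\label{lift}
For each $i$ there is $F_i\in\mathcal Y$ with $\dd F_i=\theta(\phi_i^\fl)$, whose class modulo $\Qb_p\mathcal T$ is Galois invariant, such that
\[\tfrac12\sum_\fl\dd F_i=\theta(\phi_i),\qquad\tfrac12\sum_\fl\big(F_i-\theta(\phi_i^\fl\lambda)\big)=\xi_i .\]
Here $\xi_i$ is a $\Qb$-linear combination of series $\xi_\psi(dz)$, and it has coefficients in $\mathcal L$.
\end{lemma}
\begin{proof}
For a fractional ideal $\mathfrak c$, let $w_i(\mathfrak c)$ be the sum of $\sgn(x)\phi_{i,M}(x)$ over the generators $x$ of $\mathfrak c$ with $aNx>0$, modulo $\epsilon$. Here $\phi_{i,M}$ is the component of $\phi_i$ at $M$. Decomposing into ray classes and using characters gives a finite expression
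\[w_i(\mathfrak c)=\sum_jc_j\,\psi_j(\mathfrak c\mathfrak b_j^{-1}).\]
The ideals $\mathfrak b_j$ are supported on $M$. The $\psi_j$ are primitive characters of mixed signature, extended by zero to ideals which are not integral at $M$ or not prime to the conductor. As $w_i$ is rational, we may take the expression to be Galois stable.

We claim that only $\psi_j\in\Sigma$ are needed. Let $\fa$ be prime to $M$, with trivial Artin symbol in $H$. In Case I it has totally positive generators $\alpha_1,\alpha_2$ which are units at $M$ in the orders of $\tau$ and of $\sigma$. The corresponding pair of matrices preserves $\varphi_0$ at $M$. It multiplies $x_1$ by $\bar\alpha_2/\alpha_1$, and $x_2$ by the totally positive unit $\alpha_2/\alpha_1$. In Case II, a similar generator $\alpha_2$ gives a matrix $g$, and $x\mapsto(x\circ g)/\det g$ preserves $\chi_\Delta$ at $M$. It fixes $x_2$ and multiplies $x_1$ by $\alpha_2/\bar\alpha_2$.

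In both cases $\sum w_i\otimes\vartheta_i$ is invariant under translation by $\fa/\bar\fa$. Since the $\vartheta_i$ are independent, so is each $w_i$. This translation acts on the $j$-th term by $(\psi_j/\psi_j')(\fa)$, which proves the claim.

Now put $d_j=|a|N\mathfrak b_j$ and
\[F_i=\sum_jc_j\big(F_{\psi_j}+\lambda(\mathfrak b_j)\theta^\fl_{\psi_j}\big)(d_jz),\qquad\xi_i=\sum_jc_j\,\xi_{\psi_j}(d_jz).\]
The lemma follows from Proposition \ref{deform} and the identity $\psi(\fl)+\psi(\bar\fl)=0$.
\end{proof}

\subsection{An overconvergent generating series}
\begin{proposition}\label{main}
There are $R\in\Q[X]$ with $R(1)=1$ and a series $\Xi$ with coefficients in $\mathcal L$ and $\U\Xi=\Xi$, such that
\[F=R(\U)\,\mathcal G+\Xi\]
is an overconvergent cusp form of weight $\kappa$. Its tame level is $1$ in Case I and $\Gamma_0(4)$ in Case II.
\end{proposition}
\begin{proof}
\emph{Step 1: the bracket.} Let $\mathcal W$ be the $\Qb$-space of theta series of $W$ of the same kind as the $\vartheta_i$, with arbitrary Schwartz functions at $M$. Let $[\ ,\ ]'$ be the derivative of the Rankin--Cohen bracket with respect to its first weight. For $F\in\mathcal Y$ and $\vartheta\in\mathcal W$ put
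\[\mathcal B(F\otimes\vartheta)=[F,\vartheta]+[\dd F,\vartheta]'-\Lambda\,[\dd F,\vartheta].\]

We claim that this is uniformly overconvergent of weight $\kappa$. Put $g=\dd F$. The sequence $F-e^{\rm ord}(g\Lambda)$ is ordinary of weight one, so $F-g\Lambda$ is uniformly overconvergent by Lemma \ref{oc}(1). The bracket is an algebraic bidifferential operator, compatible with change of level. So $[F-g\Lambda,\vartheta]$ is uniformly overconvergent too. The rest of $\mathcal B$ is the derivative at $t=0$ of
\[k_0^{-1}E^{-t}[E^tg,\vartheta],\]
with the bracket taken in first weight $1+k_0t$. This expression is a polynomial in $t$, and it is uniformly overconvergent of weight $\kappa$ for $t=0,1,2,\dots$. The claim follows. The same description shows that $\mathcal B$ is $\mathsf S$-equivariant.

\emph{Step 2: removing $\ell$.} Put $Y=\sum_iF_i\otimes\vartheta_i$, and let $\Theta=\sum_i[\theta(\phi_i),\vartheta_i]$, an $\mathsf S$-invariant cusp form. By Proposition \ref{tame} and Lemma \ref{lift}, $\frac12\sum_\fl\mathcal B(Y)=F^{(0)}+f^*$, where
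\[F^{(0)}=\mathcal G+\sum_i[\xi_i,\vartheta_i]+\sum_i[\theta(\phi_i),\vartheta_i]'-\Lambda\Theta\]
does not depend on $N$. By Lemma \ref{oc}(2), $F^{(0)}$ is overconvergent of level $\Gamma(M')$. Its third term is negligible, since every homogeneous bidifferential expression is a sum of derivatives of Rankin--Cohen brackets.

\emph{Step 3: removing $M$.} The tensor $\dd Y=\sum\theta(\phi_i^\fl)\otimes\vartheta_i$ is $\mathsf S$-invariant, because $\varphi^\fl$ is. By Proposition \ref{cusps}, the average of $Y$ over $\mathsf S$ is $Y+Y^++Y^-$ with
\[Y^+\in\Qb_p\mathcal T\otimes\mathcal W,\qquad Y^-\in\overline{\mathcal L}\,U_p\mathcal T\otimes\mathcal W,\]
and $Y^-$ is Galois invariant.

Let $F^{(1)}$ be the average of $F^{(0)}$ over $\mathsf S$. It has the required tame level. Since $f^*$ is invariant, $F^{(1)}-F^{(0)}=\frac12\sum_\fl\mathcal B(Y^++Y^-)$. The left side is a constant sequence, so it can be computed one coefficient at a time. In doing so we may replace $\theta_\psi^\fl$ by $\theta_\psi$. Then $Y^+$ contributes a negligible series, and we obtain
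\[F^{(1)}=\mathcal G+\Xi_0-\Lambda\Theta+(\text{negligible}).\]
Here $\Xi_0$ has coefficients in $\mathcal L$, and it is a linear combination of brackets $[\xi_\psi(dz),\vartheta]$ and $[\theta_\psi(pdz),\vartheta]$ with $\vartheta\in\mathcal W$.

\emph{Step 4: the action of $\U$ on $\Xi_0$.} The nonzero exponents of $\vartheta$ have even $p$-adic valuation, and $p^{-e}U_{p^2}$ acts on $\vartheta$ with finite order. We may assume that $\vartheta$ is an eigenvector. If $\nu_1,\nu_2$ have different valuations and $p^2$ divides $\nu_1+\nu_2$, then $p^2$ divides both. So $[\xi_\psi^{\rm odd}(dz),\vartheta]$ and $[\theta_\psi(pdz),\vartheta]$ are eigenvectors of $\U$, with eigenvalue a root of unity $\zeta$.

For the even part of $\xi_\psi$, write
\[\ord_p\nu_1=\min(\ord_p\nu_1,\ord_p\nu_2)+\max(\ord_p\nu_1-\ord_p\nu_2,0).\]
This splits the bracket as $c_\chi(S_1+S_2)$. As before $\U S_2=\zeta S_2$, and
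\[\U S_1=\zeta\big(S_1+[\theta_\psi(dz),\vartheta]\big).\]
The last bracket is negligible.

So there is $R\in\Q[X]$ with $R(1)=1$ such that $(\U-1)R(\U)\Xi_0=0$, and such that $R(\U)$ kills $\Theta$ and the negligible term of $F^{(1)}$. By \eqref{commute}, $R(\U)(\Lambda\Theta)$ is then overconvergent of the required tame level. Take $\Xi=R(\U)\Xi_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmB} and \ref{thmC}}
The operator $\U$ is compact on overconvergent forms; in half-integral weight see \cite{Ram}. So $F=f+F'+F''$, where $f$ is killed by a power of $\U-1$, the form $F'$ is killed by a polynomial in $\U$ which does not vanish at $1$, and $\U^jF''\to0$.

Let $r$ be proper. By Propositions \ref{compare} and \ref{main}, the sequence $a_r(\U^jf)$ has a $\LIM$. It is a polynomial in $j$. A polynomial sequence with a $\LIM$ is constant, since the large integers are dense in $\Z_p$. Hence
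\begin{equation}\label{final}
a_r((\U-1)^if)=0\quad(i\geq1),\qquad a_r(f)=c_*\,r^{h/2}G_k(\mathcal D_r,[\sigma])+a_r(\Xi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Coleman's theorem \cite{Col96,Col97}, overconvergent generalised eigenforms of $U_p$ of weight $k$ and slope less than $k-1$ are classical. Our $f$ has slope $m$, so $f\in S_k(\Gamma_0(p),\Cp)$. It is new, because $1$ is not an eigenvalue of $\U$ on oldforms. By \eqref{final}, the form $f/c_*$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Ramsey's theorem \cite[\S6]{Ram}, an overconvergent eigenform of $U_{p^2}$ of weight $(k+1)/2$ and slope less than $k-1$ is classical. We must first show that $f$ is an eigenform.

Suppose not, and let $f_1=(\U-1)^if$ with $i\geq1$ be a nonzero eigenform. It is classical of level $4p$, and its eigenvalue forces it to be cuspidal. At indices excluded by the plus condition the coefficients of $\mathcal G$ vanish, so \eqref{final} holds there with the term $G_k$ omitted. Thus $f_1$ lies in the plus space, and by its eigenvalue it is new in the sense of Kohnen \cite{Koh82}.

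By \eqref{final}, $a_d(f_1)=0$ whenever $\big(\frac{|\Delta|d}p\big)=-1$ and $\Q(\sqrt{|\Delta|d})\neq K$. The Hecke operators preserve this condition, so some Kohnen newform with the same eigenvalue of $U_{p^2}$ satisfies it. Let $g$ be its Shimura lift, so that $a_p(g)=\big(\frac\Delta p\big)p^m$.

Consider the fundamental discriminants $D$ with $(-1)^{k/2}D>0$ and $\big(\frac Dp\big)=-\big(\frac\Delta p\big)$. For these, Kohnen's formula \cite[Corollary 1]{Koh85} says that the square of the $|D|$-th coefficient is a nonzero multiple of $L(g\otimes\chi_D,k/2)$. These twists have root number $+1$. So infinitely many of the $L$-values are nonzero \cite[Theorem B]{FH}, which is a contradiction.

Hence $\U f=f$, and $f$ is a classical cusp form of level $4p$. Its coefficients at indices excluded by the plus condition are those of $\Xi$, so they lie in $\mathcal L$. The eigenspace of $\U$ and its plus subspace have bases with rational coefficients. By linear algebra over $\Q$, we can subtract from $f$ a form in this eigenspace, with all coefficients in $\mathcal L$, so that the difference lies in the plus space. Dividing the difference by $c_*$ and using \eqref{final} proves the theorem.
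\end{proof}

\begin{thebibliography}{Koh85}

\bibitem[AE]{AE} C. Alfes and S. Ehlen, Twisted traces of CM values of weak Maass forms, \emph{J. Number Theory} 133 (2013).

\bibitem[BD]{BD} J. Bella\"iche and M. Dimitrov, On the eigencurve at classical weight one points, \emph{Duke Math. J.} 165 (2016).

\bibitem[BH]{BH} P. Bordignon and H. Hassan, $p$-adic higher Green functions and heights on Shimura curves, arXiv:2612.06009.

\bibitem[BEY]{BEY} J. H. Bruinier, S. Ehlen and T. Yang, CM values of higher automorphic Green functions for orthogonal groups, \emph{Invent. Math.} 225 (2021).

\bibitem[BLY]{BLY} J. H. Bruinier, Y. Li and T. Yang, Deformations of theta integrals and a conjecture of Gross--Zagier, \emph{Forum Math. Sigma} (2025).

\bibitem[Bru]{Bru} A. Brumer, On the units of algebraic number fields, \emph{Mathematika} 14 (1967).

\bibitem[Car]{Car} H. Carayol, Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).

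\bibitem[CL]{CL} P. Charollois and Y. Li, Harmonic Maass forms associated to real quadratic fields, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem[Col96]{Col96} R. Coleman, Classical and overconvergent modular forms, \emph{Invent. Math.} 124 (1996).

\bibitem[Col97]{Col97} R. Coleman, Classical and overconvergent modular forms of higher level, \emph{J. Th\'eor. Nombres Bordeaux} 9 (1997).

\bibitem[Daa]{Daa} M. A. Daas, \emph{CM-values of $p$-adic Theta-functions}, thesis, Leiden, 2024.

\bibitem[DLR]{DLR} H. Darmon, A. Lauder and V. Rotger, First order $p$-adic deformations of weight one newforms, in \emph{$L$-functions and automorphic forms}, Springer, 2017.

\bibitem[DPV]{DPV} H. Darmon, A. Pozzi and J. Vonk, The values of the Dedekind--Rademacher cocycle at real multiplication points, arXiv:2103.02490.

\bibitem[DV1]{DV1} H. Darmon and J. Vonk, Singular moduli for real quadratic fields: a rigid analytic approach, \emph{Duke Math. J.} 170 (2021).

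\bibitem[DV2]{DV2} H. Darmon and J. Vonk, $p$-adic Green's functions for real quadratic geodesics, \emph{Res. Number Theory} 11 (2025).

\bibitem[FH]{FH} S. Friedberg and J. Hoffstein, Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$, \emph{Ann. of Math.} 142 (1995).

\bibitem[FM]{FM} J. Funke and J. Millson, Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms, \emph{Amer. J. Math.} 128 (2006).

\bibitem[Geh]{Geh} L. Gehrmann, On quaternionic rigid meromorphic cocycles, arXiv:2009.04957.

\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, Heegner points and derivatives of $L$-series II, \emph{Math. Ann.} 278 (1987).

\bibitem[GZ]{GZ} B. Gross and D. Zagier, Heegner points and derivatives of $L$-series, \emph{Invent. Math.} 84 (1986).

\bibitem[Has]{Has} H. Hassan, $p$-adic higher Green's functions for Stark--Heegner cycles, arXiv:2509.09446.

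\bibitem[Kat73]{Kat73} N. Katz, $p$-adic properties of modular schemes and modular forms, in \emph{Lecture Notes in Math.} 350, Springer, 1973.

\bibitem[Kat75]{Kat75} N. Katz, Higher congruences between modular forms, \emph{Ann. of Math.} 101 (1975).

\bibitem[Koh82]{Koh82} W. Kohnen, Newforms of half-integral weight, \emph{J. Reine Angew. Math.} 333 (1982).

\bibitem[Koh85]{Koh85} W. Kohnen, Fourier coefficients of modular forms of half-integral weight, \emph{Math. Ann.} 271 (1985).

\bibitem[Neg]{Neg} I. Negrini, A Shimura--Shintani correspondence for rigid analytic cocycles of higher weight, \emph{Forum Math.} 35 (2023).

\bibitem[Ram]{Ram} N. Ramsey, The half-integral weight eigencurve, \emph{Algebra Number Theory} 2 (2008).

\bibitem[Rou]{Rou} R. Rouquier, Caract\'erisation des caract\`eres et pseudo-caract\`eres, \emph{J. Algebra} 180 (1996).

\bibitem[Sch]{Sch} P. Scholze, On the $p$-adic cohomology of the Lubin--Tate tower, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (2018).

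\bibitem[Spr]{Spr} S. Sprehe, Antisymmetry of real quadratic singular moduli, arXiv:2603.09764.

\bibitem[TW]{TW} R. Taylor and A. Wiles, Ring-theoretic properties of certain Hecke algebras, \emph{Ann. of Math.} 141 (1995).

\bibitem[Via]{Via} M. Viazovska, CM values of higher Green's functions and regularized Petersson products, in \emph{Arithmetic and geometry}, Cambridge Univ. Press, 2015.

\bibitem[Wil]{Wil} A. Wiles, On ordinary $\lambda$-adic representations associated to modular forms, \emph{Invent. Math.} 94 (1988).

\end{thebibliography}
\end{document}
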